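\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\inv}{\mathrm{inv}}

\begin{document}
\title{Splitting Torsors by Radicals:\\ Galois and Cartan Cohomology in Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Suppose $E$ is a torsor under a complex linear algebraic group $G$, over an
affine variety $X$. We determine when $E$ can be trivialized holomorphically,
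over any prescribed compact subset of $X$, by successively extracting roots of
regular functions. This is possible if and only if the monodromy of $E$ is
solvable and its rational characteristic classes vanish. The number of roots
needed is bounded in terms of $G$ and $\dim X$. This answers an analytic form
of Tits's question on solvable splitting fields, including type $E_8$.

For real groups we prove a topological Hasse principle in all dimensions. After
extracting roots, a torsor with finite structure group becomes locally constant
over any given compact set, and the only invariant that survives is the Galois,
or equivalently Cartan, cohomology class at the real points. Tits's question in
its original algebraic form is not settled here.

\section{Introduction}

Suppose $G$ is a complex reductive group with a real form $\sigma$ and a Cartan
involution $\theta$. Adams and Ta\"ibi \cite{AT} proved that
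$H^1(\sigma,G)\simeq H^1(\theta,G)$. Thus the $G$-torsors over a real point are
described by a maximal compact subgroup, and each of them is split by one square
root. It is natural to ask how much of this remains true for a family of
torsors, that is, for a torsor over a variety $X$.

Over $\C$ the basic question goes back to Tits: is every torsor under a
connected group split by a solvable extension of the function field? For almost
simple groups the answer is yes, except possibly in type $E_8$ \cite{Tits}. A
positive answer for $E_8$ over fields of cohomological dimension at most $2$
would prove Serre's Conjecture II in that type. See \cite[Problem 1.2]{CGR1} and
\cite{Reichstein}. Over $\R$ the fibers at the real points give a further
obstruction. It is the only one over the function field of a real curve
\cite{Scheiderer}. For simply connected groups in virtual cohomological
dimension $2$ this is a conjecture, known for the classical groups \cite{BP}.

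We study these questions over compact subsets of $X(\C)$, in any dimension. A
\emph{radical cover} of \emph{length} $r$ is a tower
$X'=X_r\to\dots\to X_0=X$, in which each step adjoins a root of a regular
function (Section \ref{s:prelim}). If $C\subset X$ we write $C'$ for its
preimage in $X'$. If $E$ is a $G$-torsor then $E/G^0\to X$ is a finite covering,
and $E\to E/G^0$ is a $G^0$-torsor. By the \emph{monodromy group} of $E$ we mean
that of the former, and by its \emph{rational characteristic classes} we mean
those of the latter, in positive degrees.

\begin{theorem}\label{t:complex}
Suppose $G$ is a complex linear algebraic group, $X$ is a connected complex
affine variety, possibly singular, and $E$ is a $G$-torsor over $X$. The
following are equivalent.
\begin{enumerate}
\item For every compact $C\subset X$ there is a radical cover $X'\to X$ such
that $E$ has a holomorphic section over a neighborhood of $C'$.
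\item The monodromy group of $E$ is solvable, and its rational characteristic
classes vanish.
\end{enumerate}
If these hold, the length of the cover can be bounded in terms of $G$ and
$\dim X$ alone.
\end{theorem}

For $G$ finite this is a version of Galois's criterion. For $G$ connected and
reductive, any torsor satisfies (2) over a dense open set, so the theorem
applies to an affine model of every $E_8$-torsor over a function field. The
degree of the cover is then bounded as well, and the equations of the torsor can
be solved in radicals to any precision, uniformly on $C$. See Corollaries
\ref{c:tits} and \ref{c:approx}.

Now suppose $G$, $X$ and $E$ are defined over $\R$. Taking fibers gives a
function
$$
\inv(E):X(\R)\longrightarrow H^1(\sigma,G).
$$
If $G$ is reductive we may regard its values as Cartan cohomology classes, by
\cite[Theorem 1.1]{AT}. A \emph{real radical cover} adjoins roots in conjugate
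pairs (Section \ref{s:real}). Such a cover is surjective on real points, so it
loses no information about $\inv(E)$. We say $E$ has \emph{finite structure
group} if it is induced from a torsor under a finite subgroup of $G$ defined
over $\R$. A \emph{Real bundle} is a topological principal $G(\C)$-bundle with
an involution compatible with complex conjugation on the base and on the group.

\begin{theorem}\label{t:real}
Suppose $G$ is a real linear algebraic group, $G/G^0$ is solvable, and $X$ is a
real affine variety. Let $E,E_1,E_2$ be $G$-torsors over $X$ with finite
structure group.
\begin{enumerate}
\item For every compact, $\sigma$-stable $C\subset X(\C)$ there is a real
radical cover over which $E$ is locally constant. That is, $C'$ is a disjoint
union of open $\sigma$-stable sets $C'_\xi$ $(\xi\in H^1(\sigma,G))$, and over
$C'_\xi$ the Real bundle $E$ is isomorphic to the constant torsor of class
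$\xi$.
\item We have $\inv(E_1)=\inv(E_2)$ if and only if, for every such $C$, there is
a real radical cover for which $E_1$ and $E_2$ are isomorphic as Real bundles
over $C'$.
\end{enumerate}
\end{theorem}

Both theorems rest on the following statement about cohomology.

\begin{theorem}[Theorem \ref{t:kill}]\label{t:intro}
Suppose $X$ is a complex affine variety of dimension $d$, $C\subset X$ is
compact, and $\alpha\in H^j(X,\Z/n)$ with $j\ge1$. Then $\alpha$ vanishes on
$C'$, for some radical cover obtained by extracting at most $4^{dj}$ roots, each
of order $n$.
\end{theorem}

The closest earlier work is Benoist's. He kills classes with finite coefficients
on finite analytic covers of Stein compacta \cite{Benoist1}, and on finite flat
covers of Stein spaces \cite{Benoist2}. An algebraic statement of this kind is
due to Bhatt \cite{Bhatt}. The idea of killing a class piece by piece and gluing
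by Mayer--Vietoris is in \cite{Benoist1}, and induction over boxes is a
classical device of H.~Cartan. What Theorem \ref{t:intro} adds is that the cover
is given by radicals of regular functions, in bounded number. If one is allowed
to remove a hypersurface, the existence of some radical cover follows from the
norm residue theorem \cite{Voevodsky}; see Remark \ref{r:generic}. We do not use
that theorem. The passage to real varieties is Smith theory, and the passage to
real torsors uses Quillen's plus construction.

These results fall short of the algebraic questions that motivate them. The
sections in Theorem \ref{t:complex} are holomorphic, the isomorphisms in Theorem
\ref{t:real} are continuous, and in both cases the cover depends on $C$. We do
not prove that $E_8$-torsors have solvable splitting fields, or any new case of
Serre's Conjecture II.

\section{Preliminaries on Radical Covers}\label{s:prelim}

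We identify a complex variety with its set of complex points, in the classical
topology. Cohomology means singular cohomology. For triangulations and other
facts about semialgebraic sets see \cite[Chapter 9]{BCR}.

\begin{definition}
Suppose $X$ is a complex affine variety. A \emph{radical cover} of $X$, of length
$r$, is a tower $X_r\to\dots\to X_0=X$ with
$$
X_{i+1}=\{(x,y)\in X_i\times\C\mid y^{n_i}=f_i(x)\},
$$
where $f_i$ is a regular function on $X_i$. The $n_i\ge 1$ are its
\emph{exponents}, and their product is its \emph{degree}.
\end{definition}

Each step is finite and surjective, and identifies the space $X_i$ with
$X_{i+1}/\mu_{n_i}$. Radical covers can be composed and pulled back. In
particular two covers of lengths $r$ and $s$ are dominated by one of length
$r+s$.

A \emph{box} in $\C^N=\R^{2N}$ is a product $Q=I_1\times\dots\times I_{2N}$, where
each $I_k\subset\R$ is a finite union of compact intervals. Intervals may be
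points, and boxes need not be connected.

\begin{definition}
A \emph{piece} of $X$, over $\C^N$, is a set $X_Q=\pi^{-1}(Q)$, where
$\pi:X\to\C^N$ is a finite morphism and $Q$ is a box.
\end{definition}

A piece is compact and semialgebraic, so it is a finite complex of dimension at
most $2N$. Its preimage in a radical cover is again a piece over $\C^N$. By
Noether normalization every compact subset of $X$ lies in a piece over
$\C^{\dim X}$. We say a class on a piece $C$ is \emph{killed} by a radical cover
if its pullback to $C'$ is zero.

\begin{lemma}\label{l:AR}
Suppose $C$ is a piece of $X$. Every continuous map $C\to\C^\times$ is homotopic
to the restriction of a regular function on $X$ which has no zero on $C$.
\end{lemma}

\begin{proof}
Choose a closed embedding $X\subset\C^N\times\C^M$ for which $\pi$ is the first
projection. Then $C=X\cap(Q\times D)$ for a large closed polydisc $D$. The box
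$Q$ is a product of $N$ subsets of $\C$, each a finite disjoint union of
rectangles. These have connected complement, so they are polynomially convex by
Runge's theorem. Hence so are $Q\times D$ and $C$. Therefore $C$ is the maximal
ideal space of the uniform closure $P(C)$ of the polynomials.

The Arens--Royden theorem \cite[III.7]{Gamelin} says that a continuous map to
$\C^\times$ from the maximal ideal space of a commutative unital Banach algebra
is homotopic to the Gelfand transform of an invertible element. Apply this to
$P(C)$, and replace the resulting element by a close enough polynomial.
\end{proof}

\section{Cohomology of Radical Covers}\label{s:kill}

\begin{theorem}\label{t:kill}
Suppose $C$ is a piece over $\C^N$, and $j\ge1$. Every $\alpha\in H^j(C,\Z/n)$ is
killed by a radical cover of length at most $4^{Nj}$, with all exponents equal
to $n$.
\end{theorem}

\begin{proof}
We use induction on $j$, for all varieties and pieces over $\C^N$ at once. Write
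$C=X_Q$ and $R=4^{N(j-1)}$.

The fibers of $\pi$ are finite and $C$ is locally contractible, so $\alpha$
vanishes on a neighborhood in $C$ of each fiber. Since $\pi$ is proper and $Q$ is
compact, there is $\epsilon>0$ such that $\alpha$ vanishes on $X_P$ for every box
$P\subset Q$ of diameter at most $\epsilon$ in the supremum norm of $\R^{2N}$.

Say that a box $P=J_1\times\dots\times J_{2N}\subset Q$ has \emph{level} $k$ if,
for all $i>k$, the components of $J_i$ have length at most $\epsilon$. We claim:
\begin{equation}\label{e:claim}
\text{if $P$ has level $k$, then $\alpha|_{X_P}$ is killed by at most
$(2^k-1)R$ roots.}
\end{equation}
The box $Q$ has level $2N$, so this implies the theorem.

A box of level $0$ is a disjoint union of boxes of diameter at most $\epsilon$,
and $\alpha$ is already zero over it. Suppose $P$ has level $k\ge1$. Cut $J_k$
into intervals of length at most $\epsilon$, and assign these alternately to two
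sets. This gives $P=P_1\cup P_2$, with $P_1,P_2$ of level $k-1$, and
$P_{12}=P_1\cap P_2$ is a box. By induction on $k$ there is a radical cover
$Y\to X$, of length at most $2(2^{k-1}-1)R$, such that $\alpha$ vanishes on both
$Y_{P_1}$ and $Y_{P_2}$. By the Mayer--Vietoris sequence
$$
\alpha|_{Y_P}=\delta\beta\qquad\text{for some }\beta\in H^{j-1}(Y_{P_{12}},\Z/n).
$$
It remains to kill $\delta\beta$ with at most $R$ further roots.

If $j\ge2$, the induction on $j$ gives a radical cover of $Y$, of length at most
$R$, which kills $\beta$. By naturality of $\delta$ it kills $\delta\beta$.

If $j=1$ then $\beta$ is a locally constant function. Lift it to an integer
valued function $\tilde\beta$. Then $\delta\tilde\beta\in H^1(Y_P,\Z)$ lifts
$\delta\beta$, and is the class of a continuous map $Y_P\to\C^\times$. By Lemma
\ref{l:AR} it is the class $[f]$ of a regular function $f$ on $Y$ with no zero on
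$Y_P$. On the cover $y^n=f$, the function $y$ has no zero over $Y_P$, and
$[f]=n[y]$. So this one root kills $\delta\beta$. This proves \eqref{e:claim}.
\end{proof}

\begin{corollary}\label{c:finite}
Suppose $C$ is a piece over $\C^N$.
\begin{enumerate}
\item If $A$ is a direct sum of $s$ finite cyclic groups and $j\ge1$, every class
in $H^j(C,A)$ is killed by at most $s4^{Nj}$ roots, of orders dividing $|A|$.
\item If $c\in H^j(C,\Z)$, $j\ge2$ and $nc=0$, then $c$ is killed by at most
$4^{N(j-1)}$ roots of order $n$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) treat the summands in turn. For (2) note that $c$ is the Bockstein of a
class in $H^{j-1}(C,\Z/n)$.
\end{proof}

\begin{definition}
A space is \emph{tame} if each of its path components has finite homotopy groups
and solvable fundamental group.
\end{definition}

\begin{proposition}\label{p:null}
Suppose $B$ is connected and tame, $C$ is a piece over $\C^N$, and $\phi:C\to B$
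is continuous. There is a radical cover such that $\phi$ is null-homotopic on
$C'$. Its length and degree are bounded in terms of $B$ and $N$.
\end{proposition}

\begin{proof}
Take the coverings of $B$ given by the derived series of $\pi_1(B)$, followed by
the Whitehead tower of the universal cover. We obtain finitely many fibration
sequences
$$
B_{k+1}\longrightarrow B_k\longrightarrow K(A_k,j_k)\qquad(0\le k<m),
$$
where $B_0=B$, each $A_k$ is finite abelian, $j_k\ge1$, and $B_m$ is
$2N$-connected. A map from a piece to $B_k$ lifts to $B_{k+1}$ if a class in
$H^{j_k}(\,\cdot\,,A_k)$ vanishes, and Corollary \ref{c:finite} kills this class.
After $m$ steps $\phi$ lifts to $B_m$. The lift is null-homotopic because
$\dim C'\le2N$.
\end{proof}

\section{Real Structures}\label{s:real}

In this section $X$ is an affine variety defined over $\R$. We continue to write
$X$ for its complex points, and $\sigma$ denotes complex conjugation.

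\begin{definition}
Suppose $f$ is a complex valued regular function on $X$. Let
$$
X'=\{(x,y_1,y_2)\mid y_1^n=f(x),\ y_2^n=\overline{f(\sigma x)}\},\qquad
\sigma(x,y_1,y_2)=(\sigma x,\bar y_2,\bar y_1).
$$
A \emph{real radical cover} is a tower of covers of this form. A \emph{real
piece} is a piece $X_Q$ for which $\pi$ is defined over $\R$ and $Q$ is stable
under conjugation.
\end{definition}

The real points of $X'$ over $x\in X(\R)$ correspond to the $n$-th roots of
$f(x)$ in $\C$. Hence real radical covers are surjective on real points. By
induction on the length, every radical cover of $X$ is dominated by a real one.

Suppose $C$ is a real piece. Choose a closed embedding
$X\subset\C^N\times\C^M$, defined over $\R$, as in Lemma \ref{l:AR}. Then
$C^\sigma=X\cap\bigl((Q\cap\R^N)\times[-t,t]^M\bigr)$ for large $t$, so
$C^\sigma$ is a piece for this embedding. Thus Section \ref{s:kill} applies both
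to $C$ and to $C^\sigma$. Note that $(C')^\sigma$ is contained in the preimage of
$C^\sigma$.

Triangulate $C/\sigma$ so that $C^\sigma$ is a subcomplex, and lift the cells to
$C$. For a $\Z[\sigma]$-module $M$, where $\sigma^2=1$, let
$$
H^j_\sigma(C,C^\sigma;M)
$$
be the cohomology of the complex of $\sigma$-equivariant $M$-valued cochains on
$C$ which vanish on $C^\sigma$. It is natural for equivariant maps
\cite[II.3]{tomDieck}. The relative chain groups are free over $\Z[\sigma]$, so
short exact sequences of modules give long exact sequences.

Fix $d$, and consider real pieces of varieties of dimension at most $d$. Call a
cohomology functor on these \emph{effaceable} if every class, on every real
piece, is killed by some real radical cover. In a natural exact sequence, a term
lying between two effaceable terms is effaceable. By Theorem \ref{t:kill},
\begin{equation}\label{e:eff}
H^j(C,\Z/n)\text{ and }H^j(C^\sigma,\Z/n)\text{ are effaceable for }j\ge1.
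\end{equation}

\begin{proposition}\label{p:smith}
\mbox{}
\begin{enumerate}
\item For every finite $\Z[\sigma]$-module $M$ and $j\ge1$, the functor
$H^j_\sigma(C,C^\sigma;M)$ is effaceable.
\item Suppose $\phi$ is a locally constant function on $C^\sigma$. There is a real
radical cover such that the pullback of $\phi$ is constant on the real points of
each connected component of $C'$.
\end{enumerate}
\end{proposition}

\begin{proof}
First take coefficients in $\Z/2$, and write $H^j_\sigma$ for
$H^j_\sigma(C,C^\sigma;\Z/2)$. The operator $1+\sigma$ on the cochains of $C$ has
as its kernel the invariant cochains. Its image consists of the invariant
cochains vanishing on $C^\sigma$. This gives the first of the exact sequences
$$
H^j(C)\to H^j_\sigma\to H^{j+1}(C/\sigma),\qquad
H^j_\sigma\to H^j(C/\sigma)\to H^j(C^\sigma).
$$
The second is that of the pair $(C/\sigma,C^\sigma)$. Suppose $j\ge1$ and
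$H^{j+1}(C/\sigma)$ is effaceable. By \eqref{e:eff} and the first sequence so is
$H^j_\sigma$, and then by the second so is $H^j(C/\sigma)$. Since
$H^j(C/\sigma)=0$ for $j>2d$, descending induction proves (1) for $M=\Z/2$.

The obstruction to extending a locally constant function $C^\sigma\to\Z/2$ to a
locally constant function on $C/\sigma$ lies in $H^1_\sigma$. Killing these
obstructions for the characteristic functions of the level sets of $\phi$ proves
(2).

Now let $\ell$ be an odd prime, and take coefficients in $\Z/\ell$ in the sequence
$$
H^{j-1}(C^\sigma)\overset\delta\to H^j(C,C^\sigma)\to H^j(C).
$$
The image of $\delta$ is effaceable, by \eqref{e:eff} if $j\ge2$ and by (2) if
$j=1$. So the middle term is effaceable. If $M=\Z/\ell$ with $\sigma$ acting by
$\pm1$, then $H^j_\sigma(C,C^\sigma;M)$ is the $\pm1$-eigenspace of that term, so
it too is effaceable. These modules and $\Z/2$ are all the simple finite
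$\Z[\sigma]$-modules, and (1) follows by induction on the length of $M$.
\end{proof}

\begin{proposition}\label{p:realnull}
Suppose $B$ is a connected space with an involution $\sigma$, such that $B^\sigma$
is nonempty and both $B$ and $B^\sigma$ are tame. Let $C$ be a real piece and let
$\phi:C\to B$ be equivariant. There is a real radical cover such that, on $C'$,
the map $\phi$ is equivariantly homotopic to a locally constant map with values
in $B^\sigma$.
\end{proposition}

\begin{proof}
We pass to real radical covers finitely many times, without changing notation.
Choose a base point in each component of $B^\sigma$. Apply Proposition
\ref{p:null} to the piece $C^\sigma$, once for each component of $B^\sigma$ met by
$\phi(C^\sigma)$. By equivariant homotopy extension we may then assume that $\phi$
is locally constant on $C^\sigma$, with values among the base points.

By Proposition \ref{p:smith}(2) we may assume $C$ is a finite disjoint union of
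open $\sigma$-stable sets $C_b$, indexed by base points, with
$\phi(C_b^\sigma)\subset\{b\}$. Fix $b$. It is enough to deform $\phi$ to the
constant map $b$ on $C_b$. Redefining $\phi$ to be $b$ outside $C_b$, we have an
equivariant map of pairs
$$
\phi:(C,C^\sigma)\longrightarrow(B,b).
$$
The involution acts on the groups $\pi_j(B,b)$, and freely on the cells outside
$C^\sigma$. We use equivariant obstruction theory relative to $C^\sigma$
\cite[II.3]{tomDieck}.

Since $B$ is connected we may assume $\phi$ sends all vertices to $b$. Let $M$ be
the abelianization of $\pi_1(B,b)$. The images of the edges define a class in
$H^1_\sigma(C,C^\sigma;M)$, which we kill by Proposition \ref{p:smith}(1). After a
homotopy moving the free vertices around loops, all edges map into the commutator
subgroup. Then $\phi$ lifts equivariantly, as a map of pairs, to the corresponding
pointed covering of $B$. Since $\pi_1(B)$ is solvable, repeating this reduces us to
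the case that $B$ is simply connected. (From here on we use only the base point
$b$ of $B^\sigma$.)

Suppose $j\ge2$ and $\phi$ sends the $(j-1)$-skeleton to $b$. The images of the
$j$-cells define a class in $H^j_\sigma(C,C^\sigma;\pi_j(B,b))$. By equivariant
cellular approximation, both the hypothesis and the class pull back to any real
radical cover. Kill the class by Proposition \ref{p:smith}(1). Then $\phi$ is
equivariantly homotopic, relative to $C^\sigma$, to a map sending the $j$-skeleton
to $b$. The covers have the same dimension as $X$, so this process ends at
$j=2\dim X$.
\end{proof}

\section{Complex Torsors}\label{s:complex}

We use Grauert's Oka principle \cite{Grauert}: for a complex Lie group and a
reduced Stein space, the classifications of holomorphic and of topological
principal bundles coincide. Let $d=\dim X$, and fix a finite morphism
$\pi:X\to\C^d$.

\begin{proof}[Proof of Theorem \ref{t:complex}]
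Assume (2). Choose a cube $Q$ whose interior $Q^\circ$ contains $\pi(C)$. Let
$\Pi\subset G/G^0$ be the monodromy group. The covering $E/G^0\to X$ is induced
from a $\Pi$-covering, classified by a map to the tame space $B\Pi$. By
Proposition \ref{p:null} it has a section over $Y_Q$, for some radical cover
$Y\to X$. This section reduces $E$ to a $G^0$-bundle $E^0$ over $Y_Q$, whose
rational characteristic classes vanish.

The group $G^0$ is homotopy equivalent to a compact connected Lie group. So
$BG^0$ is simply connected of finite type, and $H^*(BG^0,\Q)$ is a polynomial
algebra on finitely many classes $c_i\in H^{2d_i}(BG^0,\Z)$. The map
$$
(c_i):BG^0\longrightarrow\prod_iK(\Z,2d_i)
$$
is a rational homotopy equivalence of simply connected spaces. Its homotopy fiber
$F$ is therefore connected, with finite homotopy groups and abelian fundamental
group. In particular $F$ is tame.

The classes $c_i(E^0)$ are torsion. Kill them by Corollary \ref{c:finite}(2). The
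classifying map of $E^0$ then lifts to $F$, and by Proposition \ref{p:null} it is
null-homotopic after a further cover $X'$. Thus $E$ is topologically trivial over
$X'_Q$. The preimage of $Q^\circ$ in $X'$ is a Stein space containing $C'$, and
Grauert's theorem gives a holomorphic section over it. This proves (1). At each of
the three stages the number of roots is bounded in terms of $G$ and $d$.

Conversely assume (1). Take $C=X_Q$ for a large cube $Q$. By semialgebraic
triviality \cite[9.3]{BCR}, applied to the supremum norm of $\pi$, this is a
deformation retract of $X$. Let $C'=C_r\to\dots\to C_0=C$ be a tower over which $E$
is trivial.

Put $\tilde C_i=C_i\times_X(E/G^0)$. Each map $\tilde C_{i+1}\to\tilde C_i$ is the
quotient by a finite group, so it is injective on rational cohomology. The
$G^0$-bundle $E$ is trivial over $\tilde C_r$. Hence its rational characteristic
classes vanish on $\tilde C_0$, which is a deformation retract of $E/G^0$.

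Choose connected components $D_i\subset C_i$, with compatible base points, such
that $D_{i+1}$ lies over $D_i$. Then $D_i=D_{i+1}/H_i$ for a cyclic group $H_i$.
The fundamental group of the Borel construction of $H_i$ on $D_{i+1}$ is an
extension of $H_i$ by $\pi_1(D_{i+1})$. It surjects onto $\pi_1(D_i)$, because
paths in $D_i$ lift to $D_{i+1}$. So the image of $\pi_1(D_{i+1})$ in $\pi_1(D_i)$
is normal, with cyclic quotient. The images of the groups $\pi_1(D_i)$ in $\Pi$
therefore form a subnormal series from $\Pi$ to $1$ with cyclic quotients, and
$\Pi$ is solvable.
\end{proof}

\begin{remark}\label{r:degree}
The proof bounds the degree of the cover in terms of $G$, $d$ and the orders of
the classes $c_i(E^0)$. If $G$ is connected and $E$ is induced from a finite
subgroup $S$, these classes come from $BS$. Then (2) holds, and their orders
divide $|S|$.
\end{remark}

\section{Real Torsors}\label{s:realtorsors}

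Suppose $G$ is a real linear algebraic group, and fix an embedding
$G\subset\GL_n$ over $\R$. Let $U_m$ be the variety of $m\times n$ matrices of
rank $n$, and let $U=\bigcup_mU_m$. Both $U$ and $U^\sigma$ are contractible. Put
$BG=U/G$. Then $U\to BG$ is a Real bundle, and equivariantly homotopic maps from a
compact space to $BG$ pull it back to isomorphic Real bundles
\cite[I.8]{tomDieck}.

\begin{lemma}\label{l:BG}
The space $BG$ is a classifying space for $G(\C)$. The components of $(BG)^\sigma$
are indexed by $H^1(\sigma,G)$. The component of the class of a cocycle $g$ is a
classifying space for $G^{\sigma_g}$, where $\sigma_g(h)=g\sigma(h)g^{-1}$. If
$G/G^0$ is solvable, all of these spaces have solvable fundamental group.
\end{lemma}

\begin{proof}
This is the usual description of real orbits; compare \cite[Section 5]{AT}. The
coset $uG$ is fixed if and only if $\sigma(u)=ug$ for some $g\in G$, and then
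$g\sigma(g)=1$. The class of $g$ depends only on the coset, and is locally
constant. By Hilbert's Theorem 90, $g=a^{-1}\sigma(a)$ with $a\in\GL_n(\C)$. So the
set of solutions $u$ is $U^\sigma a$, which is contractible. Two solutions have
the same coset if and only if they differ by an element of $G^{\sigma_g}$.

The fundamental groups in question are $G/G^0$ and $\pi_0(G^{\sigma_g})$. The
latter is an extension of a subgroup of $G/G^0$ by $\pi_0((G^0)^{\sigma_g})$, and
this last group is abelian \cite[14.5]{BT}.
\end{proof}

We recall the plus construction \cite{HH}. Suppose $Z$ is a connected complex and
$P$ is a perfect normal subgroup of $\pi_1(Z)$. There is a relative complex
$Z\subset Z^+$ such that the inclusion is acyclic and
$\pi_1(Z^+)=\pi_1(Z)/P$. Any map from $Z$ which kills $P$ extends to $Z^+$.
Acyclic cofibrations are stable under pushout, and under pullback to covering
spaces.

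If $Z$ has finite homotopy groups, so does the target of any acyclic map from $Z$.
Indeed the universal cover of the target has the homology of a finite cover of
$Z$. This is finite in positive degrees, and we apply Serre's finiteness theorem.
If moreover $P$ is the last term of the derived series of $\pi_1(Z)$, then $Z^+$ is
tame.

\begin{lemma}\label{l:plus}
Suppose $G/G^0$ is solvable, and $S\subset G$ is a finite subgroup defined over
$\R$. Up to equivariant homotopy, the map $BS\to BG$ factors through a connected
space $B$ with involution, such that $B^\sigma$ is nonempty and $B$ and $B^\sigma$
are tame.
\end{lemma}

\begin{proof}
Replace $BS$ by an equivariantly homotopy equivalent $\sigma$-complex $B_0$. By
Lemma \ref{l:BG}, $B_0$ and the components of $B_0^\sigma$ are Eilenberg--MacLane
spaces for finite groups.

Apply the plus construction to each component of $B_0^\sigma$, for the last term of
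the derived series of its fundamental group. Attach the new cells to $B_0$, with
trivial action, and call the result $B_1$. Then $B_1^\sigma$ is tame. The inclusion
$B_0\subset B_1$ is acyclic, so $B_1$ has finite homotopy groups. The components of
$(BG)^\sigma$ have solvable fundamental groups, so the given map extends to an
equivariant map $\psi:B_1\to BG$.

Let $P$ be the last term of the derived series of $\pi_1(B_1)$, and let
$Z=(B_1\times S^\infty)/\sigma$, with the antipodal action on $S^\infty$. Then $P$
is a perfect normal subgroup of $\pi_1(Z)$. The map
$Z\to(BG\times S^\infty)/\sigma$ induced by $\psi$ kills $P$, since $\pi_1(BG)$ is
solvable. So it extends to $Z^+$. Pull back the double cover $BG\times S^\infty$ to
$Z^+$. We obtain a free $\sigma$-complex $B_2\supset B_1\times S^\infty$, and an
equivariant map $B_2\to BG$ extending the composite of $\psi$ with the projection
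to $B_1$. The inclusion $B_1\times S^\infty\subset B_2$ is acyclic and kills exactly
$P$, so $B_2$ is tame.

Let $B$ be the pushout of $B_1\leftarrow B_1\times S^\infty\subset B_2$. The maps to
$BG$ glue. The space $B$ is obtained from $B_1$ by attaching free cells, so
$B^\sigma=B_1^\sigma$. The projection to $B_1$ is a homotopy equivalence, so $B$ is
homotopy equivalent to $B_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:real}]
We may enlarge $C$ to a real piece. Suppose $E$ is induced from an $S$-torsor $E_S$.
The associated vector bundle of rank $n$ is a direct summand of a trivial bundle,
since $X$ is affine. This gives an $S$-equivariant morphism $E_S\to U_m$ defined
over $\R$. Therefore $E$ is the pullback of $U\to BG$ by an equivariant map
$X\to BS\to BG$.

By Lemma \ref{l:plus} this map factors through $B$, up to equivariant homotopy. By
Proposition \ref{p:realnull}, after a real radical cover it is equivariantly
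homotopic on $C'$ to a locally constant map with values in $(BG)^\sigma$. The
pullback of $U$ by the constant map to a point in the component $\xi$ is the constant
torsor of class $\xi$. This proves (1).

For (2), an isomorphism of Real bundles restricts at a fixed point to an isomorphism
of torsors over $\R$. Since real radical covers are surjective on real points, the
condition $\inv(E_1)=\inv(E_2)$ is necessary.

Conversely suppose it holds. By (1) we may assume $E_1$ and $E_2$ are both locally
constant on the real piece $C'$. Let $D\subset C'$ be the open and closed
$\sigma$-stable subset on which their classes differ. It has no real points. The
double cover $D\to D/\sigma$ defines a class in $H^1(D/\sigma,\Z/2)$, which is a direct
summand of $H^1_\sigma(C',(C')^\sigma;\Z/2)$. After killing this class by Proposition
\ref{p:smith}(1), we have $D=D_1\sqcup\sigma(D_1)$ with $D_1$ open. A Real bundle on such
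a space is determined by the underlying bundle on $D_1$, and this is trivial for both
$E_1$ and $E_2$. So they are isomorphic over $D$, as well as over its complement.
\end{proof}

\section{Applications}\label{s:applications}

We use the following theorem of Chernousov, Gille and Reichstein \cite{CGR1,CGR2}.
A connected reductive group $G$ over a field $k$ has a finite $k$-subgroup $S$ such
that $H^1(L,S)\to H^1(L,G)$ is surjective for every field $L\supset k$. Thus a torsor
over a real or complex function field extends to a torsor with structure group $S$
over some affine model.

\subsection{Tits's question}

\begin{corollary}\label{c:tits}
Suppose $G$ is a connected complex reductive group, for example of type $E_8$, and
$d\ge0$. There is an integer $D(G,d)$ with the following property. Every $G$-torsor
over the function field of a complex variety of dimension $d$ extends to a torsor $E$
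over an affine model $X$ such that, for every compact $C\subset X$, the torsor $E$ is
holomorphically trivial near $C'$ for some radical cover of degree at most $D(G,d)$.
\end{corollary}

This follows from Theorem \ref{t:complex} and Remark \ref{r:degree}.

\begin{corollary}\label{c:approx}
Suppose $E$ satisfies the conditions of Theorem \ref{t:complex}, and fix a closed
embedding $E\subset X\times\C^m$ over $X$. For each compact $C\subset X$ there is a
radical cover $X'$, and a sequence of regular maps $X'\to\C^m$, which converges
uniformly on $C'$ to a section of $E$.
\end{corollary}

\begin{proof}
Enlarge $C$ to a piece, and choose a holomorphic section near $C'$. We saw in Lemma
\ref{l:AR} that $C'$ is polynomially convex. By the Oka--Weil theorem the coordinates of
the section are uniform limits on $C'$ of regular functions.
\end{proof}

Note that the same radicals serve for every degree of precision. By Theorem
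\ref{t:complex} there is no such approximate solution for a finite torsor with
non-solvable monodromy, once $C$ is large.

\begin{remark}\label{r:generic}
By the norm residue theorem \cite{Voevodsky}, a class in $H^j(X,\Z/n)$ with $j\ge1$ is a
sum of symbols at each generic point. So it vanishes on a dense open subset of a radical
cover. This can be used in place of Theorem \ref{t:kill} to trivialize $E$
holomorphically on a dense affine open subset of a radical cover. That argument discards
a hypersurface, and the number of roots it uses depends on the number of symbols. Theorem
\ref{t:complex} discards no point of $C$ and gives a uniform bound.
\end{remark}

\subsection{Azumaya algebras}

\begin{corollary}
Suppose $\mathcal A$ is an Azumaya algebra of period $n$ on a complex affine variety $X$
of dimension $d$, and $C\subset X$ is compact. After extracting at most $16^d$ roots of
order $n$, the algebra $\mathcal A$ is isomorphic near $C'$ to the endomorphism algebra
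of a holomorphic vector bundle.
\end{corollary}

\begin{proof}
Choose a cube $Q$ as in Section \ref{s:complex}. The obstruction to lifting the
projective bundle of $\mathcal A$ to a topological vector bundle is a class in
$H^3(X,\Z)$ annihilated by $n$. Kill it on $X_Q$ by Corollary \ref{c:finite}(2). Over the
preimage of $Q^\circ$, Grauert's theorem makes the lift holomorphic, and then makes the
isomorphism of projective bundles holomorphic.
\end{proof}

\subsection{Cartan cohomology in families}

\begin{corollary}\label{c:cartan}
Suppose $G$ is a connected real reductive group with Cartan involution $\theta$. Any two
$G$-torsors over the function field of a real variety extend to torsors $E_1,E_2$ over an
affine model $X$ for which the following are equivalent.
\begin{enumerate}
\item For every $x\in X(\R)$ the fibers of $E_1$ and $E_2$ have the same class in
$H^1(\theta,G)$.
\item Over each compact $\sigma$-stable subset of $X(\C)$, the torsors $E_1$ and $E_2$
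become isomorphic as Real bundles on some real radical cover.
\end{enumerate}
\end{corollary}

This is Theorem \ref{t:real}(2), combined with the isomorphism
$H^1(\sigma,G)\simeq H^1(\theta,G)$ of \cite{AT}.

\begin{example}
Suppose $G(\R)$ is compact and connected, so $\theta=1$. The invariant in Corollary
\ref{c:cartan} assigns to each real point a conjugacy class of elements of order at most
$2$ in $G(\R)$. For the compact form of $E_8$ there are three classes
\cite[Section 10.2]{AT}, corresponding to the compact, quaternionic and split real forms.
So a family of real Lie algebras of type $E_8$, with finite structure group, becomes
topologically constant on each $\sigma$-stable component of a real radical cover of a
given piece. Its type at a real point of that component determines it.
\end{example}

\begin{thebibliography}{99}

\bibitem{AT} J.~Adams and O.~Ta\"ibi, \emph{Galois and Cartan cohomology of real groups},
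Duke Math. J. 167 (2018), 1057--1097.

\bibitem{BP} E.~Bayer-Fluckiger and R.~Parimala, \emph{Classical groups and the Hasse
principle}, Ann. of Math. (2) 147 (1998), 651--693.

\bibitem{Benoist1} O.~Benoist, \emph{\'Etale cohomology of algebraic varieties over Stein
compacta}, arXiv:2305.06054.

\bibitem{Benoist2} O.~Benoist, \emph{\'Etale cohomology of Stein algebras},
arXiv:2604.05625.

\bibitem{Bhatt} B.~Bhatt, \emph{Annihilating the cohomology of group schemes}, Algebra
Number Theory 6 (2012), 1561--1577.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real algebraic geometry},
Springer, 1998.

\bibitem{BT} A.~Borel and J.~Tits, \emph{Groupes r\'eductifs}, Publ. Math. IH\'ES 27
(1965), 55--150.

\bibitem{CGR1} V.~Chernousov, P.~Gille and Z.~Reichstein, \emph{Resolving $G$-torsors by
abelian base extensions}, J. Algebra 296 (2006), 561--581.

\bibitem{CGR2} V.~Chernousov, P.~Gille and Z.~Reichstein, \emph{Reduction of structure for
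torsors over semilocal rings}, Manuscripta Math. 126 (2008), 465--480.

\bibitem{tomDieck} T.~tom Dieck, \emph{Transformation groups}, de Gruyter, 1987.

\bibitem{Gamelin} T.~W.~Gamelin, \emph{Uniform algebras}, Prentice-Hall, 1969.

\bibitem{Grauert} H.~Grauert, \emph{Analytische Faserungen \"uber
holomorph-vollst\"andigen R\"aumen}, Math. Ann. 135 (1958), 263--273.

\bibitem{HH} J.-C.~Hausmann and D.~Husemoller, \emph{Acyclic maps}, Enseign. Math. (2) 25
(1979), 53--75.

\bibitem{Reichstein} Z.~Reichstein, \emph{Hilbert's 13th problem for algebraic groups},
arXiv:2204.13202.

\bibitem{Scheiderer} C.~Scheiderer, \emph{Hasse principles and approximation theorems for
homogeneous spaces over fields of virtual cohomological dimension one}, Invent. Math. 125
(1996), 307--365.

\bibitem{Tits} J.~Tits, \emph{Sur les degr\'es des extensions de corps d\'eployant les
groupes alg\'ebriques simples}, C. R. Acad. Sci. Paris S\'er. I 315 (1992), 1131--1138.

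\bibitem{Voevodsky} V.~Voevodsky, \emph{On motivic cohomology with $\Z/l$-coefficients},
Ann. of Math. (2) 174 (2011), 401--438.

\end{thebibliography}
\end{document}
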